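\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\mix}{\operatorname{mix}}

\begin{document}
\title{Random billiards driven by thermostats of general shape:\\ sharp rates of convergence and overheating}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A particle flies freely among scatterers on a torus. At each collision its normal velocity is reflected and its tangential velocity is redrawn from a Gaussian law at the local temperature. For planar disks with bounded horizon, Khanin and Yarmola proved that the collision chain converges exponentially fast to a unique stationary measure. We treat all $C^1$ convex scatterers in all dimensions, with no condition on curvature or horizon. The stationary measure always exists and is unique, and after $n$ collisions the distance to it is $O(e^{-c\sqrt n})$. We express the sharp order of the exponent through the geometry of the table and obtain a necessary and sufficient condition for exponential convergence. This condition can fail for analytic strictly convex scatterers. Convexity cannot be dropped: for any two distinct temperatures, an arbitrarily small smooth dent in a suitable convex table lets the particle overheat, and no stationary measure exists.
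\end{abstract}

\section{Introduction}

For a mechanical system in contact with reservoirs at unequal temperatures, even the existence of a stationary state is in doubt. There is no explicit invariant density, and part of the heat passing through the system may accumulate in one degree of freedom. The question is most delicate when the reservoirs randomize only a part of the velocity.

Khanin and Yarmola \cite{KY} studied a model of this kind, with an energy exchange used earlier by Lin and Young \cite{LY}. The scatterers of a periodic billiard act as thermostats: they resample the tangential velocity of the particle and leave its normal speed unchanged. For disks in the plane with bounded horizon, the main theorem of \cite{KY} says that the collision chain has a unique invariant probability measure $\mu$, that $\mu$ is absolutely continuous, and that
\begin{equation}\label{eq:KY}
\|\cP^n(z,\cdot)-\mu\|\le C\gamma^n(1+V(z))\qquad\text{for all $z$ and $n$,}
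\end{equation}
with $\gamma<1$ and a finite function $V$. Yarmola \cite{Y} then showed that on the same tables the continuous-time process is mixing, though not exponentially. In kinetic theory this collision rule is a limiting case of the Cercignani--Lampis boundary condition, with normal accommodation coefficient zero. When that coefficient is positive, Bernou \cite{B} proved that a steady state exists in every bounded $C^2$ domain in dimension two or three. In his setting every collision damps the normal velocity. In ours only the geometry can do so.

The authors of \cite{KY} expected most of their results to extend to smooth convex thermostats, and they also asked about dimension three. We answer both questions for their main theorem. Existence, uniqueness and absolute continuity hold for all $C^1$ convex thermostats, in every dimension and with any horizon. The bound \eqref{eq:KY} holds exactly when no two thermostats face each other too flatly. Otherwise the convergence is slower, and we find its order. Every rate $\exp(-n^\alpha)$ with $\frac12\le\alpha<1$ occurs, up to constants in the exponent. Flat points are known to slow down deterministic billiards as well, where the resulting rates are polynomial \cite{CZ}.

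We also show that convexity is the natural limit of the theorem. In the plane, \eqref{eq:KY} fails for every $C^3$ table with a non-convex thermostat. In every dimension there are tables, arbitrarily close to convex ones, on which the energy grows linearly with positive probability. So the overheating that \cite{KY} had to exclude for disks does occur in this model.

As in \cite{KY}, convergence is derived from a potential and a minorization condition. We use the Harris argument of \cite{HM}, with a subgeometric drift in the spirit of \cite{DFMS}, built from blocks of state-dependent length as in \cite{MT}. In the minorization we borrow three ideas from \cite{KY}: regular paths, a triangle to settle parity, and grazing collisions as a source of non-degeneracy. The estimates behind the potential are different from those of \cite{KY}, which rest on explicit formulas for circles. We do not treat scatterers with corners or the continuous-time process.

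Section \ref{s:set} defines the model and Section \ref{s:res} states the results. The potential is built in Section \ref{s:pot}. Section \ref{s:min} contains the minorization and the proof of convergence. Lower bounds are proved in Section \ref{s:low}, and non-convex tables are studied in Section \ref{s:non}.

\section{Settings}\label{s:set}

Let $d\ge2$. Take finitely many compact convex bodies in $\R^d$ with $C^1$ boundaries, whose translates by $\Z^d$ are all disjoint. These translates are the \emph{thermostats}. Let $\tau_{\min}>0$ be the least distance between two of them. The table $\Gamma\subset\R^d/\Z^d$ is the complement of their interiors. We lift trajectories to $\R^d$ without comment. For a boundary point $x$, let $\nu(x)$ be the unit normal pointing out of the thermostat. The inverse temperature is any measurable function $\beta:\partial\Gamma\to[\beta_{\min},\beta_{\max}]\subset(0,\infty)$.

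A state is a pair $z=(x,u)\in\Omega=\partial\Gamma\times(0,\infty)$, where $u$ is the normal speed. In one step we draw $w\perp\nu(x)$ with density
\[
\mathcal N_x(w)=(\beta(x)/\pi)^{(d-1)/2}e^{-\beta(x)|w|^2},
\]
and let the particle fly with velocity $v=u\nu(x)+w$ until it meets a thermostat at $x'=x+tv$. The new state is $(x',u')$, where $u'=-v\cdot\nu(x')$. This defines a Markov chain $(x_k,u_k)$ with kernel $\cP$. We write $\nu_k=\nu(x_k)$, and $w_k$ for the vector drawn at $x_k$. The distance between probability measures is $\|\mu-\mu'\|=\sup_A|\mu(A)-\mu'(A)|$. Positive constants $c,C$ may change from line to line.

Since the boundaries are compact and $C^1$, for each $\epsilon>0$ there is $\delta>0$ such that, for every thermostat $D$ and $p\in\partial D$,
\begin{equation}\label{eq:cone}
0<|q-p|\le\delta,\quad \nu(p)\cdot(q-p)\le-\epsilon|q-p|\quad\Longrightarrow\quad q\in\operatorname{int}D .
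\end{equation}
Angles of departure and arrival are measured from the normal.

\begin{lemma}\label{l:flight}
\begin{itemize}
\item[(a)] There is a finite set $\Xi\subset\Z^d\setminus\{0\}$ such that $t\min_{\xi\in\Xi}|\xi\cdot v|\le C$ whenever the segment $[x,x+tv]$ lies in $\Gamma$.
\item[(b)] Flights with departure angle at most $\pi/6$ have length at most a constant $\tau_1$.
\item[(c)] There is $\kappa\in(0,\frac14]$ such that all flights from a given point with departure angle at most $\kappa$ and arrival angle at most $\pi/6$ end on the same thermostat.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\Gamma$ misses an open set, some real trigonometric polynomial with mean zero is at least $1$ on $\Gamma$. Let $\Xi$ be its set of frequencies. Its integral over $x+sv$, $0\le s\le t$, is at least $t$ and at most $C\sum_\xi|\xi\cdot v|^{-1}$.

(b) By \eqref{eq:cone} there is $s_0<\min(1,\tau_{\min}/2)$ such that $B(p+s_0e,s_0/2)\subset\operatorname{int}D$ whenever $p\in\partial D$ and the unit vector $e$ is within $\pi/6$ of $-\nu(p)$. Let $e$ be the direction of a flight from $x$. By the pigeonhole principle, $je$ is within $s_0/2$ of $\Z^d$ for some integer $1\le j\le C$. Since $B(x-s_0e,s_0/2)$ is inside a thermostat, so is $x+(j-s_0)e$.

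(c) Take $\kappa$ with $2\kappa(\tau_1+s_0)<s_0/2$, and consider two such flights of lengths $\tau'\le\tau''$. At distance $\tau'+s_0$ the second ray is inside the thermostat hit by the first. Hence $\tau''\le\tau'+s_0$, and the two endpoints are less than $\tau_{\min}$ apart.
\end{proof}

A segment joining two boundary points is \emph{free} if it meets the thermostats only at its ends. It is \emph{regular} if it is also transversal at both ends. Regularity is an open and symmetric condition. Almost every flight is regular, by Lemma \ref{l:flight}(a) and Sard's theorem. Along a regular segment,
\begin{equation}\label{eq:a}
\log\frac{u'}u=a(x,x'):=\log\frac{\nu(x')\cdot(x-x')}{\nu(x)\cdot(x'-x)} .
\end{equation}
The map $(w,t)\mapsto x+tv$ has Jacobian $ut^{d-1}$. Hence, on the set of $x'$ for which $[x,x']$ is regular, the law of $x'$ has the following density with respect to surface area:
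\begin{equation}\label{eq:dens}
p_u(x,x')=\mathcal N_x(w)\,\frac{u'}u\,t^{1-d},\qquad t=\frac{\nu(x)\cdot(x'-x)}u,\quad w=\frac{x'-x}t-u\nu(x).
\end{equation}
In particular, on any compact set of regular segments,
\begin{equation}\label{eq:denslow}
p_u(x,x')\ge cu^{d-1}e^{-Cu^2}\qquad\text{for all }u>0 .
\end{equation}

\section{Results}\label{s:res}

The rate of convergence is governed by one geometric function.

\begin{definition}
A \emph{beam} of radius $r$ is a family of parallel free segments from a thermostat $D$ to a thermostat $D'$, whose orthogonal cross-section is a $(d-1)$-dimensional ball of radius $r$. It has \emph{spread at most $h$} if the coordinate along the segments varies by at most $h$ over their ends on $D$, and by at most $h$ over their ends on $D'$. Let $\rho(h)$ be the supremum of the radii of beams of spread at most $h$, and put
\[
\Theta(h)=1+\frac{\rho(h)^2}h,\qquad R(n)=\inf_{0<h\le1}\Big(\frac1h+\frac n{\Theta(h)}\Big).
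\]
\end{definition}

The function $\rho$ is nondecreasing and bounded, so $c\sqrt n\le R(n)\le n+1$. If $\rho(h)=O(\sqrt h)$, as for disks, then $R(n)\ge cn$. Otherwise $R(n)=o(n)$.

\begin{theorem}\label{t:up}
The chain has exactly one invariant probability measure $\mu$, and $\mu$ is absolutely continuous. Let $0<b<\beta_{\min}$, let $s>0$ be small enough, and put $W(u)=u^{-s}+e^{bu^2}$. Then $\int W\,d\mu<\infty$, and for all $(x,u)\in\Omega$ and $n\ge1$,
\[
\|\cP^n((x,u),\cdot)-\mu\|\le C\,W(u)\,e^{-cR(n)} .
\]
\end{theorem}

Thus the mixing coefficient $\mix(n)=\int\|\cP^n(z,\cdot)-\mu\|\,\mu(dz)$ is at most $Ce^{-cR(n)}$. The next theorem shows that the order of a sublinear exponent $R(n)$ cannot be improved on any table.

\begin{theorem}\label{t:low}
The bound \eqref{eq:KY} holds with some finite function $V$ if and only if $\rho(h)=O(\sqrt h)$ as $h\to0$. If this condition fails, then
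\[
\mix(n)\ge e^{-CR(n)}
\]
for infinitely many $n$. If in addition $\Theta$ is comparable on $(0,1]$ to a monotone function, this holds for all large $n$.
\end{theorem}

A \emph{common normal} is a segment in $\Gamma$ that joins two thermostats and is perpendicular to both. We call it \emph{flat} if the whole second fundamental form vanishes at both ends.

\begin{corollary}\label{c:ex}
\begin{itemize}
\item[(a)] Let the boundaries be $C^2$. If there is no flat common normal, then \eqref{eq:KY} holds. If there is a free flat common normal, then \eqref{eq:KY} fails.
\item[(b)] If the thermostats are the translates of $\{\sum_i|x_i|^k\le3^{-k}\}$ with $k>2$, then $-\log\mix(n)\asymp n^{k/(2k-2)}$ as $n\to\infty$.
\item[(c)] If a free common normal joins interior points of two $(d-1)$-dimensional flat faces, then $-\log\mix(n)\asymp\sqrt n$ as $n\to\infty$.
\end{itemize}
\end{corollary}

For $k=4$, the thermostats in (b) are analytic and strictly convex, and the exponent is $n^{2/3}$.

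In the last theorem a thermostat may be any compact domain with connected $C^3$ boundary. Section \ref{s:set} did not use convexity, so the chain is still defined.

\begin{theorem}\label{t:non}
\begin{itemize}
\item[(a)] Take a $C^\infty$ table as in Corollary \ref{c:ex}(c), and let $\beta$ take two different constant values on the two faces. There are arbitrarily $C^\infty$-small perturbations of the colder face for which, with some constant $G>0$,
\[
\PP_z\big(u_n^2/n\to G\big)>0\qquad\text{for every }z\in\Omega .
\]
The perturbed chain has no invariant probability measure.
\item[(b)] If some thermostat has a point where all principal curvatures have the concave sign, then \eqref{eq:KY} fails for all $\mu$ and $V$.
\end{itemize}
\end{theorem}

A non-convex planar thermostat always has a point as in (b). Theorems \ref{t:low} and \ref{t:non} therefore give a classification.

\begin{corollary}
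For a planar table with $C^3$ thermostats of arbitrary shape, \eqref{eq:KY} holds if and only if all thermostats are convex and $\rho(h)=O(\sqrt h)$.
\end{corollary}

\subsection{Idea of the proofs}

For small $u$, we count lattice points to show that $u^{-s}$ contracts on average, however long the flights are. For large $u$, convexity shows that $e^{bu^2}$ is almost a supermartingale, and that it decreases whenever the normals at the two ends of a flight fail to be opposite. If the normals stay nearly opposite for a long time, the possible trajectories sweep out a beam. This bounds the waiting time for a decrease in terms of $\rho$. A minorization on compact sets and a coupling then give Theorem \ref{t:up}. For Theorem \ref{t:low} we show that a beam does hold a fast particle for the predicted time. For Theorem \ref{t:non}(a) we compute the mean energy gain near a common normal that attracts the particle.

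\section{Potential $V$}\label{s:pot}

Fix $b$ and $s$ as in Theorem \ref{t:up}. Given a constant $A\ge1$, put
\[
N(u)=\big\lceil A\big(1+u^2\rho(A/u^2)^2\big)\big\rceil,\qquad \bar N(u)=\sup_{1\le u'\le u+1}N(u'),\qquad \phi=W/\bar N .
\]
Then $\bar N(u)\le C(1+u^2)$, so that $\phi(u)\ge c(u^{-s}+e^{bu^2/2})$.

\begin{proposition}\label{p:V}
We have $\cP W\le CW$. There are constants $A,K$ and a function $V$ on $\Omega$ such that
\[
0\le V\le CW,\qquad \cP V\le V-\phi+K .
\]
\end{proposition}

\subsection{Heuristics}

A particle with $u^2=1/h\gg1$ leaves almost along the normal. It loses a fixed fraction of its energy unless it also arrives almost along the normal. Between two parallel faces it keeps its normal speed and performs a sideways random walk with steps of order $\sqrt h$. A variation of order $h$ in the gap changes $u^2$ by order one. So the particle loses a unit of energy in the time needed to diffuse over the distance $\rho(h)$, which is $\Theta(h)$ collisions. Reaching this energy has probability about $e^{-C/h}$, and keeping it for $n$ collisions has probability about $e^{-Cn/\Theta(h)}$. Optimizing over $h$ gives $R(n)$. The radius $\rho$ plays the role of the critical scale in the Fefferman--Phong eigenvalue estimates \cite{Fef}. This paragraph is not used in the proofs.

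\subsection{Controlling small $u$}

\begin{lemma}\label{l:small}
\begin{itemize}
\item[(a)] For $u\le1$ and $0<\eta<1$ we have $\PP_{(x,u)}(u'\le\eta u)\le C\eta^{1/4}$.
\item[(b)] There is $p_0<1$ such that $\limsup_{u\to0}\sup_x\PP_{(x,u)}(u'\le Mu)\le p_0$ for every $M$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $\xi\in\Xi$ minimizing $\E(\xi\cdot v)^2$, and call the minimum $\sigma^2>0$. A nonzero Gaussian variable $X$, centered or not, satisfies $\PP(X^2\le\delta^2\E X^2)\le C\delta$. So for $0<\delta<1$, outside an event of probability $C\delta$,
\[
\min_{\xi'\in\Xi}|\xi'\cdot v|\ge\delta\sigma,\qquad|\xi\cdot v|\le\sigma/\delta,\qquad\delta\le|v|\le1/\delta .
\]
Then $t\le C/(\delta\sigma)$ by Lemma \ref{l:flight}(a), and $q=x'-x$ lies in
\[
Q=\big\{q:\ |q|\ge\tau_{\min},\ \ |\xi\cdot q|\le C\delta^{-2},\ \ \delta^2\sigma|q|\le|\xi\cdot q|\le\delta^{-2}\sigma|q|\big\}.
\]
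The points of a coset of $\Z^d$ in $Q$ lie on at most $C\delta^{-2}$ hyperplanes $\xi\cdot q=\mathrm{const}$. On each hyperplane, $|q|$ is confined to $C\log(2/\delta)$ dyadic ranges $[L,2L]$, and each range contains at most $CL^{d-1}$ points. Hence the sum of $|q|^{1-d}$ over these points is at most $C\delta^{-3}$.

Now use \eqref{eq:dens}, with $t=|q|/|v|$ and $\mathcal N_x(w)|v|^{d-1}\le C$. For any $M>0$ and measurable $B\subset\partial\Gamma$ we get
\begin{equation}\label{eq:count}
\PP(u'\le Mu,\ x'\in B)\le C\delta+CM\int_BS(y)\,dy,\qquad S(y)=\sum_q|q|^{1-d}\le C\delta^{-3}.
\end{equation}
The sum runs over those $q\in Q\cap(y-x+\Z^d)$ for which
\begin{equation}\label{eq:slabs}
|\nu(x)\cdot q|\le u|q|/\delta,\qquad|\nu(y)\cdot q|\le Mu|q|/\delta .
\end{equation}
Taking $M=\eta$ and $\delta=\eta^{1/4}$ proves (a).

(b) Consider initial states $(x_i,u_i)$ with $u_i\to0$. We may pass to subsequences freely. So assume that $x_i\to x_*$, that $\beta(x_i)$ converges, and that $\xi$ is fixed. Put
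\[
\nu_*=\nu(x_*),\qquad Z(p)=\nu_*\cdot(p-x_*),\qquad F=\{y:\nu(y)=\pm\nu_*\}.
\]
We may also assume that either $\sigma_i\ge c$ or $\sigma_i\to0$. In the first case the sets $Q$ are uniformly bounded for fixed $\delta$, and the flight times are tight. In the second case $\xi$ is parallel to $\nu_*$.

\emph{Arrivals outside $F$.} Off $F$, the boundary is transversal to the plane $Z=0$. So almost every $y\notin F$ has no lift in this plane. For such $y$, the first condition in \eqref{eq:slabs} excludes any given lift for large $i$. If $\sigma_i\ge c$, it follows that $S(y)=0$ eventually. If $\xi\parallel\nu_*$, it follows that the dyadic ranges contributing to $S(y)$ have $L\to\infty$. Their number stays bounded. Since $\nu(y)$ is not parallel to $\xi$, the second condition in \eqref{eq:slabs} leaves at most $C_yL^{d-2}(1+Mu_iL/\delta)$ points in each of them. Thus $S(y)\to0$ in both cases. Applying dominated convergence in \eqref{eq:count} and then letting $\delta\to0$, we obtain $\PP(u'\le Mu_i,\ x'\notin F)\to0$.

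\emph{Arrivals in $F$.} Here $u'=|\nu_*\cdot v|$, and $\nu_*\cdot v$ has standard deviation of order $|\nu(x_i)-\nu_*|$. If $|\nu(x_i)-\nu_*|/u_i\to\infty$, then $\PP(|\nu_*\cdot v|\le Mu_i)\to0$ and we are done. So assume that $(\nu(x_i)-\nu_*)/u_i\to\psi$. By convexity,
\[
|Z(x_i)|\le|\nu(x_i)-\nu_*|\,|x_i-x_*|=o(u_i).
\]
Realize the tangential velocities as linear images of one Gaussian vector $w\in\nu_*^\perp$, under maps tending to the identity. Almost surely,
\[
v\to w\ne0,\qquad \nu_*\cdot v/u_i\to1-\psi\cdot w\ne0 .
\]
Since $t\ge\tau_{\min}/|v|$, the height $Z(x')=o(u_i)+t\,\nu_*\cdot v$ is nonzero for large $i$. It tends to zero along any subsequence on which $t$ is bounded. But on each thermostat $Z$ takes only two values on $F$. Hence $\PP(x'\in F,\ t\le T)\to0$ for every $T$. This finishes the case $\sigma_i\ge c$.

Let $\xi\parallel\nu_*$. Then $\mathbb L=\Z^d\cap\nu_*^\perp$ is a lattice in $\nu_*^\perp$, and $Z(F)$ has no accumulation points. For almost every $w$, the linear flow in direction $w$ on $\nu_*^\perp/\mathbb L$ is minimal. Call a level $\zeta\ne0$ \emph{blocked} if the plane $Z=\zeta$ meets the interior of a thermostat. For large $i$ the flight cannot reach a given blocked level. Indeed, the time needed tends to infinity, so in the limit we would get arbitrarily long segments in $\Gamma\cap\{Z=\zeta\}$ parallel to $w$, contrary to minimality.

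Let $\zeta_+\ge0$ be the infimum of the positive blocked levels. All small negative levels are blocked, and no boundary point has height in $(0,\zeta_+)$. So almost surely, for large $i$, the event $x'\in F$ forces $Z(x')=\zeta_+>0$. We may thus assume $\zeta_+>0$.

Let $X_i\in\nu_*^\perp$ be the projection of the point where the line of flight meets the plane $Z=\zeta_+$. Then $u_iX_i$ is the image of $w$ under projective maps converging to the invertible map $w\mapsto\zeta_+w/(1-\psi\cdot w)$. By Scheff\'e's lemma its density converges in $L^1$. Therefore $X_i$ modulo $\mathbb L$ converges to the uniform law in total variation. The sections of the thermostats by this plane are convex, of bounded diameter, and at least $\tau_{\min}$ apart. They cover at most a fraction $p_0<1$ of the plane, with $p_0$ depending only on the table. Thus $\limsup\PP(x'\in F)\le p_0$.
\end{proof}

By part (a), $\E(u/u')^{1/8}\le C$ for $u\le1$. The ratio $u/u'$ depends only on $x$ and $w/u$. For $u\ge1$, the density of $w/u$ is at most $u^{d-1}\mathcal N_x$. So for $s\le1/8$,
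\begin{equation}\label{eq:neg}
\E(u/u')^s\le C(1+u^{d-1})\qquad\text{for all }u>0 .
\end{equation}
Together with $u'^2\le u^2+|w|^2$, this gives $\cP W\le CW$.

Fix $p_1\in(p_0,1)$. By part (b) and H\"older's inequality, $\E(u/u')^s\le M^{-s}+p_1^{1-8s}C^{8s}$ once $u$ is small in terms of $M$. The right side is less than $1$ if $s$ is small and then $M$ is large. Hence there are $u_*>0$ and $\gamma<1$ with
\begin{equation}\label{eq:smalldrift}
\cP W\le\gamma W\qquad\text{for }u<u_* .
\end{equation}

\subsection{Controlling large $u$}

Put $\theta_k=|\nu_k+\nu_{k+1}|$ and $S_m=\sum_{k<m}u_k^2\theta_k^2$. The chain starts from $(x_0,u)$.

\begin{lemma}\label{l:diss}
For every $0<b_1<\beta_{\min}$ there is $c>0$ such that, for all large $u$,
\[
\E\exp\big(b_1u_1^2+cu^2\theta_0^2\big)\le(1+e^{-cu^2})\,e^{b_1u^2}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the event that $|w|\le\kappa u$ and the arrival angle is at most $\pi/6$. Off $\mathcal E$, either $|w|>\kappa u$ or $u_1^2\le\frac34(1+\kappa^2)u^2\le\frac45u^2$. Since $u_1^2\le u^2+|w|^2$ and $\theta_0\le2$, the complement of $\mathcal E$ contributes at most $e^{(b_1-c)u^2}$ if $c$ is small.

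Assume $\mathcal E$ is nonempty. On $\mathcal E$ the particle hits a fixed thermostat $D'$, by Lemma \ref{l:flight}(c). Let $x_0+\delta e$, with $|e|=1$, be the point of $D'$ nearest to $x_0$. Let $\alpha$ be the angle between $e$ and $\nu_0$, and $\alpha'$ the angle between $e$ and $-\nu_1$. Only $\alpha'$ is random, and $\theta_0\le\alpha+\alpha'$. The supporting planes of $D'$ at $x_0+\delta e$ and at $x_1$ give $t\,v\cdot e\ge\delta$ and $tu_1\le\delta\cos\alpha'$. Hence
\begin{equation}\label{eq:key}
u_1\le(v\cdot e)\cos\alpha' .
\end{equation}
On $\mathcal E$ we have $u_1^2\ge\frac34u^2$. So \eqref{eq:key} shows that $\alpha,\alpha'<\pi/2$ and
\[
u_1^2\le(v\cdot e)^2-u_1^2\tan^2\alpha'\le(v\cdot e)^2-\tfrac34u^2\alpha'^2 .
\]
The variable $v\cdot e$ is Gaussian with mean $u\cos\alpha$ and variance $\sin^2\alpha/(2\beta(x_0))$. With $\vartheta=b_1/\beta(x_0)\le b_1/\beta_{\min}<1$, we get for large $u$
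\[
\E e^{b_1(v\cdot e)^2}=(1-\vartheta\sin^2\alpha)^{-1/2}\exp\frac{b_1u^2\cos^2\alpha}{1-\vartheta\sin^2\alpha}\le e^{b_1u^2-c'u^2\alpha^2}.
\]
As $\theta_0^2\le2\alpha^2+2\alpha'^2$, the event $\mathcal E$ contributes at most $e^{b_1u^2}$ if $c$ is small.
\end{proof}

Given $\epsilon>0$, let $G_m$ be the event that $S_m<\epsilon$ and $|u_k^2-u^2|\le1$ for all $k\le m$. These events decrease with $m$.

\begin{lemma}\label{l:exit}
There are $\epsilon,A,U$ such that $\PP(G_{N(u)})\le1-\epsilon$ for all $x_0$ and all $u\ge U$.
\end{lemma}

\begin{proof}
The constants $c_0,K_0,c_1,r_0,r_1$ below depend only on the table and on $\beta$. After them we take $\epsilon$ small, then $m_0$ large, then $U$ large. Put $h=u^{-2}$ and $r=\sqrt m/u$. Suppose that
\begin{equation}\label{eq:suppose}
m\ge m_0,\qquad r\le r_1,\qquad\PP(G_m)>1-\epsilon .
\end{equation}
We show that $r$ is bounded and that, if $r$ is small, there is a beam of radius $cr$ and spread $Ch$.

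\emph{Step 1: the position follows a martingale.} Let $G'$ be the part of $G_m$ on which $|w_k|\le u^{1/4}$ for all $k<m$. Then $\PP(G')\ge1-2\epsilon$. On $G'$,
\begin{equation}\label{eq:theta}
\sum_{k<m}\theta_k^2\le4\epsilon h,\qquad\sum_{k<m}\theta_k\le2\sqrt\epsilon\,r .
\end{equation}
All angles of departure and arrival are then small. Apply Lemma \ref{l:flight}(c) to each flight and the reverse of the preceding one. It shows that the particle alternates between the thermostat $D\ni x_0$ and a thermostat $D'$ determined by $x_0$.

Write $x_{k+1}-x_k=\ell_k(\nu_k+w_k/u_k)$, where $\tau_{\min}/2\le\ell_k\le\tau_1$. For $k\le m-2$,
\[
x_{k+2}-x_k=(\ell_k-\ell_{k+1})\nu_k+q_k,\qquad q_k=\ell_{k+1}(\nu_k+\nu_{k+1})+\ell_k\frac{w_k}{u_k}+\ell_{k+1}\frac{w_{k+1}}{u_{k+1}} .
\]
Here $|q_k|\le Cu^{-3/4}$ and $|\nu_k\cdot q_k|\le C\theta_ku^{-3/4}$. The points $x_k$ and $x_{k+2}$ lie on one convex surface, so
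\[
|\nu_k\cdot(x_{k+2}-x_k)|\le|\nu_{k+2}-\nu_k|\,|x_{k+2}-x_k|\le(\theta_k+\theta_{k+1})|x_{k+2}-x_k| .
\]
It follows that $|\ell_k-\ell_{k+1}|\le C(\theta_k+\theta_{k+1})u^{-3/4}$. The total variation of the sequence $\ell_k$ is thus at most $Cru^{-3/4}$. Let $Y_j=\sum_{k<j}w_k/u_k$. On $G'\cap\{\max_{j\le m}|Y_j|\le K_0r\}$, summation by parts gives
\begin{equation}\label{eq:mart}
x_j-x_0=\ell_0Y_j+O(\sqrt\epsilon\,r)\qquad\text{for even }j<m .
\end{equation}

\emph{Step 2: good segments in every direction.} Let $e,\zeta$ be unit vectors with $|e-\nu_0|\le2\sqrt\epsilon\,r$ and $\zeta\perp e$. On $G'$ we have $|\zeta\cdot\nu_k|\le4\sqrt\epsilon\,r\le\frac12$. Whenever $|\zeta\cdot\nu_k|>\frac12$ or $|u_k^2-u^2|>1$, replace the increment $w_k/u_k$ of $Y$ by an independent standard Gaussian vector divided by $u$. This does not change $Y$ on $G'$.

The martingale $\zeta\cdot Y_j$ now has conditionally Gaussian increments of variance between $ch$ and $Ch$. For $m/2\le j\le m$ it has mean zero, second moment at least $cr^2$ and fourth moment at most $Cr^4$. By the H\"older and Paley--Zygmund inequalities, $\PP(\zeta\cdot Y_j\ge c_0r)\ge c_0$ for some $c_0>0$. By \eqref{eq:theta} we can choose an even $j\in[m/2,m)$ with $\E[\theta_j^2;G']\le C\epsilon h/m$. Then $\PP(G',\ \theta_j>h/r)\le C\epsilon$. By Doob's inequality, for large $K_0$,
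\[
\PP\big(\max_{k\le m}|Y_k|>K_0r\big)+\PP(|w_j|>K_0)\le c_0/2 .
\]
So some trajectory in $G'$ has $\zeta\cdot Y_j\ge c_0r$ and avoids these three bad events. Its segment $[x,x']=[x_j,x_{j+1}]$ is free, joins $D$ to $D'$, and has the form $x'-x=\ell\nu(x)+q$ with $\tau_{\min}/2\le\ell\le\tau_1$ and
\begin{equation}\label{eq:good}
|x-x_0|\le Cr,\quad|\nu(x)-\nu_0|\le2\sqrt\epsilon\,r,\quad|q|\le C\sqrt h,\quad|\nu(x)+\nu(x')|\le h/r .
\end{equation}
Call any segment with these properties \emph{good}. Since $\sqrt h\le r/\sqrt{m_0}$, formula \eqref{eq:mart} shows that the good segment just found satisfies
\begin{equation}\label{eq:far}
\zeta\cdot(p-x_0)\ge c_1r\quad\text{for all }p\in[x,x'],\qquad c_1=c_0\tau_{\min}/4 .
\end{equation}
In particular $c_1r\le\operatorname{diam}D$. We fix $r_1$ so large that this forces $r\le r_1/2$.

\emph{Step 3: the ends of good segments lie near two planes.} Fix one good segment $[\bar x,\bar x']$ and from now on take $e=\nu(\bar x)$. Let $[x,x']$ be another. Denote the four normals by $\bar\nu,\bar\nu',\nu,\nu'$. By \eqref{eq:good}, $x'-\bar x'=(\ell-\bar\ell)e+O(r)$. By convexity, $|\bar\nu'\cdot(x'-\bar x')|\le C|\nu'-\bar\nu'|\le Cr$. Hence $|x'-\bar x'|\le Cr$. Using \eqref{eq:good} again,
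\begin{align*}
(\nu-\bar\nu)\cdot(x-\bar x)+(\nu'-\bar\nu')\cdot(x'-\bar x')
&\le-(\nu-\bar\nu)\cdot(\ell\nu-\bar\ell\bar\nu+q-\bar q)+Ch\\
&\le-\tfrac12(\ell+\bar\ell)|\nu-\bar\nu|^2+C\sqrt h\,|\nu-\bar\nu|+Ch\le Ch .
\end{align*}
The left side expands into four terms, each nonnegative by convexity. Therefore
\begin{equation}\label{eq:planes}
-Ch\le\bar\nu\cdot(x-\bar x)\le0,\qquad-Ch\le\bar\nu'\cdot(x'-\bar x')\le0 .
\end{equation}

Take a line parallel to $e$ within distance $c_1r/2$ of $x_0$. Since \eqref{eq:far} is available for every $\zeta\perp e$, this line meets the closed convex hull of the ends $x$ of good segments, and also that of the ends $x'$. These hulls lie in $D$ and $D'$, and their points satisfy \eqref{eq:planes}. The upper bounds in \eqref{eq:planes} hold on all of $D$ and $D'$. So the points where the line leaves $D$ and enters $D'$ also satisfy \eqref{eq:planes}. Since $|\bar\nu'+e|\le h/r$, their $e$-coordinates are $e\cdot\bar x+O(h)$ and $e\cdot\bar x'+O(h)$.

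\emph{Step 4: no third thermostat interferes.} Let $r\le r_0$, with $r_0$ small. Suppose that the part of such a line between $D$ and $D'$ contains a boundary point $p$ of a third thermostat. Then $p$ is at least $\tau_{\min}$ away from both ends. Write $-\nu(p)=\alpha\zeta+\alpha'e$, with a unit vector $\zeta\perp e$ and $\alpha\ge0$. The good segment in \eqref{eq:far} contains a point $p'$ with $e\cdot(p'-p)=\pm c_1r/2$, the sign being that of $\alpha'$. Then $|p'-p|\le Cr$ and $-\nu(p)\cdot(p'-p)\ge c_1r/2$. By \eqref{eq:cone}, $p'$ is inside the third thermostat, which is impossible on a free segment. So our lines form a beam, and
\begin{equation}\label{eq:beam}
\rho(Ch)\ge c_1r/2 .
\end{equation}

\emph{Conclusion.} Let $m^*$ be the least $m\ge m_0$ with $\PP(G_m)\le1-\epsilon$. Step 2 gives $m^*\le r_1^2u^2$. If $m^*>m_0$, then \eqref{eq:suppose} holds for $m=\min(m^*-1,\lfloor r_0^2u^2\rfloor)\ge cm^*$, and \eqref{eq:beam} gives $m^*\le Cu^2\rho(C/u^2)^2$. In both cases $m^*\le N(u)$ if $A$ is large.
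\end{proof}

\subsection{Construction of the potential: proof of Proposition \ref{p:V}}

Let $u>U$, with $U$ large. Let $T$ be the first $k$ such that $k=N(u)$ or $|u_k^2-u^2|>1$. Choose $b_1\in(b,\beta_{\min})$, and put $\vartheta=b/b_1$ and $X=e^{b_1(u_T^2-u^2)}$. Since $N(u)\le Cu^2$, Lemma \ref{l:diss} and optional stopping give $\E[Xe^{cS_T}]\le1+o(1)$ as $u\to\infty$.

Off $G_{N(u)}$, either $|\log X|>b_1$ or $S_T\ge\epsilon$. By the strict concavity of $X^\vartheta$, there is $c_2>0$ such that
\[
X^\vartheta\le1-\vartheta+\vartheta Xe^{cS_T}-c_2\mathbf 1_{G_{N(u)}^c}.
\]
Lemma \ref{l:exit} now yields $\E X^\vartheta\le1-c_2\epsilon+o(1)$. By \eqref{eq:neg}, $\E u_T^{-s}\le CN(u)u^{d-1}=o(e^{bu^2})$. Also $\bar N(u_k)\ge N(u)$ for $k<T$. So, for some $\gamma<1$,
\begin{equation}\label{eq:block}
\E W(u_T)\le\gamma W(u),\qquad\sum_{k<T}\phi(u_k)\le CW(u).
\end{equation}
By \eqref{eq:smalldrift}, the same holds with $T=1$ for $u<u_*$.

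Let $T_{\mathcal C}\ge0$ be the first time the chain is in $\mathcal C=\{u_*\le u\le U\}$, and define
\[
V(z)=\E_z\sum_{k<T_{\mathcal C}}\phi(u_k).
\]
Apply \eqref{eq:block} to successive blocks until one of them ends in $\mathcal C$. This gives $V\le CW/(1-\gamma)$. Off $\mathcal C$ we have $\cP V=V-\phi$. On $\mathcal C$, both $\phi$ and $\cP V\le C\cP W$ are bounded. \qed

\section{Minorization Condition}\label{s:min}

Let $\Lambda$ be the measure $dx\,du/u$ on $\Omega$. We write $\omega(u)$ for any function of the form $c\min(u,1)^Ce^{-Cu^2}$.

\begin{proposition}\label{p:min}
There is $n_0$ such that $\cP^{n_0}((x,u),\cdot)\ge\omega(u)\,\Lambda|_{\partial\Gamma\times[u/2,2u]}$ for all $(x,u)\in\Omega$.
\end{proposition}

A \emph{regular path} is a chain of regular segments. The proof rests on two lemmas.

\begin{lemma}\label{l:path}
There is $n_1$ such that any two points of $\partial\Gamma$ are joined by a regular path with exactly $n_1$ segments.
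\end{lemma}

\begin{lemma}\label{l:dens}
There are a nonempty open set $O\subset\partial\Gamma$ and $\delta>0$ such that, for $x\in O$ and $u>0$,
\[
\cP^4((x,u),\cdot)\ge\omega(u)\,\Lambda|_{O\times[e^{-\delta}u,e^\delta u]} .
\]
\end{lemma}

\subsection{Proof of Lemma \ref{l:path}}

Every boundary point is the end of a regular segment. Going along it and coming back nearby, we reach all close points in two steps. The boundary of a thermostat is connected, so any two of its points are joined by a regular path of even length.

If an open ball avoids all thermostats and touches two of them, the segment between the points of contact is regular. The Voronoi cells of the thermostats form a locally finite closed cover of the connected space $\R^d$, and a common point of two cells is the center of such a ball. So any two boundary points are joined by a regular path. Convexity has not been used up to here.

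Now take an open ball of maximal radius avoiding the thermostats. If it touches fewer than three of them, maximality forces it to touch exactly two, at antipodal points. Slide it perpendicularly to that diameter. By convexity it enters neither of the two. By maximality it keeps touching both until it meets a third thermostat, and this must happen because thermostats are bounded. The three points of contact form a regular triangle.

Hence any two points are joined by a regular path of even length. The sets of pairs joined in exactly $2k$ steps are open and increase with $k$. The lemma follows from the compactness of $\partial\Gamma\times\partial\Gamma$. \qed

\subsection{Acquiring density: proof of Lemma \ref{l:dens}}

The gradient of a convex function is differentiable almost everywhere (Alexandrov's theorem). A map that is differentiable almost everywhere agrees with a $C^1$ map off a set of arbitrarily small measure \cite[3.1.16]{Fed}. So in a boundary chart, $\nu$ agrees with a $C^1$ map $\tilde\nu$ on a set $B$ of positive measure. Let $y_*\in B$ be a density point. Define $\tilde a(x,y)$ by \eqref{eq:a}, with $\tilde\nu(y)$ in place of $\nu(y)$. Its derivative in $y$ is jointly continuous in $(x,y)$. At $y_*$, along a tangent vector $\dot y$, this derivative equals
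\begin{equation}\label{eq:der}
\frac{d\tilde\nu(\dot y)\cdot(x-y_*)}{\nu(y_*)\cdot(x-y_*)}-\frac{\nu(x)\cdot\dot y}{\nu(x)\cdot(y_*-x)} .
\end{equation}

We claim that this linear form is not the same for all $x$ with $[y_*,x]$ regular. The directions of the regular segments from $y_*$ to the various thermostats form disjoint open subsets of the open outgoing hemisphere. None of them is the whole hemisphere, since a compact convex set not containing $y_*$ cannot be met in two opposite directions. A boundary direction of one of these sets gives a flight from $y_*$ that arrives tangentially, at a point $x_\infty$. Aiming at interior points near $x_\infty$, we get regular segments $[y_*,x]$ with $x\to x_\infty$. The first term of \eqref{eq:der} stays bounded. The second does not, because $\nu(x_\infty)$ is orthogonal to $y_*-x_\infty$ and hence is not parallel to $\nu(y_*)$. This proves the claim.

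Choose $x^1,x^2$ for which the forms \eqref{eq:der} differ. In coordinates on the tangent plane at $y_*$, let $J$ be a small cube centered at $y_*$, with one edge along the gradient of $\tilde a(x^1,\cdot)-\tilde a(x^2,\cdot)$. Take it so small that $|J\setminus B|\le|J|/80$. Change variables along the lines parallel to that edge. We find neighborhoods $O\ni x^1$, $O'\ni x^2$ and an interval $I$ with the following property. For all $(x,x')\in O\times O'$, the image of Lebesgue measure on $J$ under $\tilde a(x,\cdot)-\tilde a(x',\cdot)$ has density at least $|J|/(4|I|)$ on $I$. The image of $J\cap B$, where $\tilde a=a$, then has density at least $|J|/(8|I|)$ on nine tenths of $I$.

Consider paths with $x_0,x_4\in O$, $x_2\in O'$ and $x_1,x_3\in J\cap B$. By \eqref{eq:denslow}, the density of $(x_1,\dots,x_4)$ on this set is at least $\omega(u)$. Moreover,
\[
\log(u_4/u)=[a(x_0,x_1)-a(x_2,x_1)]-[a(x_4,x_3)-a(x_2,x_3)].
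\]
Two sets that each fill nine tenths of $I$ overlap in measure at least $3|I|/10$ after any relative shift by at most $|I|/2$. So for fixed $x_0,x_2,x_4$, integration over $x_1$ and $x_3$ gives $\log(u_4/u)$ a density at least $\omega(u)$ on $[-|I|/2,|I|/2]$. It remains to integrate over $x_2$. \qed

\subsection{Pushing density forward: proof of Proposition \ref{p:min}}

By Lemma \ref{l:path} and compactness, there are a compact family of regular paths of length $n_1$ and $c>0$ such that, for each pair of endpoints, the intermediate points of the paths in the family fill a set of measure at least $c$. Along these paths $\log u$ changes by at most a constant $C_1$, and \eqref{eq:denslow} applies.

Use this family to reach $O$. Apply Lemma \ref{l:dens} a fixed number of times, until the law dominates $\omega(u)\Lambda$ on $O\times[e^{-C_1-1}u,e^{C_1+1}u]$. Then use the family again to reach all of $\partial\Gamma$. A given path multiplies the normal speed by a constant, which preserves $du/u$. The proposition follows. \qed

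\subsection{Proof of Theorem \ref{t:up}}

Let $n_2=jn_0$ and $K_2=n_2K$. Proposition \ref{p:V} gives $\cP^{n_2}V\le V-\phi+K_2$. Fix $j\ge4$ so large that $\{\phi\le4K_2\}\subset\{|\log u|\le j/2\}$. Iterating Proposition \ref{p:min}, we find $\eta>0$ such that $\cP^{n_2}(z,\cdot)$ dominates $\eta$ times a fixed probability measure for all $z$ in this set.

Couple two copies $z,\tilde z$ of the $n_2$-step chain so that they merge with probability at least $\eta$ whenever $\phi(z)+\phi(\tilde z)\le4K_2$. Put $\mathcal V=V(z)+V(\tilde z)+4K_2/\eta$ before they merge, and $\mathcal V=0$ afterwards. Considering separately whether or not $\phi(z)+\phi(\tilde z)\le4K_2$, we see that before merging
\begin{equation}\label{eq:couple}
\E[\mathcal V_{k+1}\mid z_k,\tilde z_k]\le\mathcal V_k-\tfrac12\big(\phi(z_k)+\phi(\tilde z_k)\big).
\end{equation}

Fix a level $H\ge1$. Summing \eqref{eq:couple} shows that, with probability at least $1-C\mathcal V_0e^{-bH^2/2}$, neither copy has $u>H$ before they merge. As long as both have $u\le H$, the right side of \eqref{eq:couple} is at most $(1-c/\bar N(H))\mathcal V_k$. Therefore
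\[
\|\cP^n(z,\cdot)-\cP^n(\tilde z,\cdot)\|\le C\big(W(z)+W(\tilde z)\big)\big(e^{-bH^2/2}+e^{-cn/\bar N(H)}\big).
\]
For large $n$, define $H$ by $A/(H+1)^2=2/R(n)$. By the definition of $R$, we have $\Theta(h)\le2n/R(n)$ for $2/R(n)\le h\le1$. Since $N(u)\le C\Theta(A/u^2)$ and $\Theta$ is bounded for $h\ge1$, it follows that $\bar N(H)\le Cn/R(n)$. Thus
\begin{equation}\label{eq:two}
\|\cP^n(z,\cdot)-\cP^n(\tilde z,\cdot)\|\le C\big(W(z)+W(\tilde z)\big)e^{-cR(n)} .
\end{equation}

Integrate \eqref{eq:two} against $\cP(z,d\tilde z)$. Since $\cP W\le CW$ and $R(n)\ge c\sqrt n$, the sequence $\cP^n(z,\cdot)$ is Cauchy. Its limit $\mu$ does not depend on $z$, and so it is the only invariant probability measure. Proposition \ref{p:V} gives $n^{-1}\sum_{k<n}\cP^k\phi\le K+V/n$, whence $\int\phi\,d\mu\le K$. Applying this with a slightly larger $b$ gives $\int W\,d\mu<\infty$. Integrating \eqref{eq:two} against $\mu(d\tilde z)$ gives the stated rate.

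By \eqref{eq:a} and \eqref{eq:dens}, $\cP$ maps absolutely continuous measures to absolutely continuous measures. So $\mu$, being a limit of such measures in total variation, is absolutely continuous. \qed

\medskip
We shall also need the lower bound
\begin{equation}\label{eq:mulow}
d\mu/d\Lambda\ge ce^{-Cu^2}\qquad\text{for }u\ge1 .
\end{equation}
Let $\Omega_j=\{2^j\le u^2\le2^{j+1}\}$. Proposition \ref{p:min} and invariance give $\mu(\Omega_0)>0$, and $\mu\ge ce^{-C2^j}\mu(\Omega_j)\Lambda$ on $\Omega_j\cup\Omega_{j+1}$ for $j\ge0$. Induction on $j$ gives \eqref{eq:mulow}.

\section{Lower Bounds}\label{s:low}

\begin{proposition}\label{p:low}
There is $A_0$ such that, if a beam has radius $r$ and spread at most $h\le r^2/A_0$, then $\mix(n)\ge e^{-C/h}$ for all $n\le cr^2/h^2$.
\end{proposition}

Since $r$ is bounded, $h$ is small when $A_0$ is large. Choose coordinates in $\R^{d-1}\times\R$ in which the ends of the beam are the graphs of $-f_0(y)$ and $L+f_1(y)$ over $|y|\le r$, with $f_0,f_1$ convex and $0\le f_i\le h$. On $|y|\le r/2$ we have $|\nabla f_i|\le\lambda:=2h/r$. Also $\tau_{\min}/2\le L\le\tau_1$. Outside this smaller ball, replace $f_i$ by the supremum of its tangent planes over the ball. This makes it convex and $\lambda$-Lipschitz on $\R^{d-1}$. Let $y_k$ be the horizontal coordinate of $x_k$.

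\begin{lemma}\label{l:stay}
There are constants $\epsilon,p,K_1>0$ with the following property, where $m=\lceil\epsilon r^2/h\rceil$. Start on either graph with $|y_0|\le r/32$ and $\frac1{10}\le u_0^2h/\epsilon\le20$. Then, with probability at least $p$, the first $m$ flights go from graph to graph, $|y_m|\le r/32$, and $|\log(u_k/u_0)|\le K_1h$ for all $k\le m$.
\end{lemma}

\subsection{Proof of Lemma \ref{l:stay}}

We take $\epsilon$ small and then $A_0$ large. The constants $c,C$ in this proof do not depend on $\epsilon$.

\emph{One flight.} Let $f$ and $f'$ be the functions describing the graphs of departure and arrival at step $k$. Rotate the tangent plane at $x_k$ to the horizontal by a rotation within $\lambda$ of the identity. Let $\eta_k\in\R^{d-1}$ be the image of $Lw_k/u_k$. Suppose $|y_k|\le r/4$ and $|\eta_k|\le r/8$. Then $v/u_k$ has horizontal part $\eta_k/L+O(\lambda)$ and vertical part $\pm1+O(h)$. The particle therefore lands on the other graph, at
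\begin{equation}\label{eq:step}
y_{k+1}=y_k+\eta_k+O(\lambda).
\end{equation}
Here we used $hr\le C\lambda$. Let $L_k=L+f(y_k)+f'(y_{k+1})$. Formula \eqref{eq:a} gives
\begin{align*}
\log\frac{u_{k+1}}{u_k}&=\log\frac{L_k-\nabla f'(y_{k+1})\cdot(y_{k+1}-y_k)}{L_k+\nabla f(y_k)\cdot(y_{k+1}-y_k)}+O(\lambda^2)\\
&=-\frac1L\big(\nabla f(y_k)+\nabla f'(y_{k+1})\big)\cdot(y_{k+1}-y_k)+O(\lambda^2).
\end{align*}
By convexity, $\nabla f'(y)\cdot q\le\nabla f'(y+q)\cdot q\le f'(y+2q)-f'(y+q)$. With \eqref{eq:step} this yields
\begin{equation}\label{eq:sand}
X_k^--C\lambda^2\le-L\log(u_{k+1}/u_k)\le X_k^++C\lambda^2,
\end{equation}
where
\[
X_k^-=\nabla(f+f')(y_k)\cdot\eta_k,\qquad X_k^+=\nabla f(y_k)\cdot\eta_k+f'(y_k+2\eta_k)-f'(y_k+\eta_k).
\]

Let $T$ be the first $k$ such that $k=m$, or $|y_k|>r/4$, or $|\log(u_k/u_0)|>1$, or $|\eta_{k-1}|>r/8$. For $k<T$, the vector $\eta_k$ is conditionally a centered isotropic Gaussian, with variance $\sigma_k\in[cr^2/m,Cr^2/m]$ in each coordinate.

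\emph{The position.} Realize the $\eta_k$ as increments of a Brownian motion $B$ over successive time intervals of lengths $\sigma_k$. By Brownian scaling, there is $p>0$ such that with probability at least $2p$,
\begin{equation}\label{eq:BM}
|y_0+B_t|\le r/16\ \text{ for }t\le Cr^2,\qquad|y_0+B_t|\le r/64\ \text{ for }cr^2\le t\le Cr^2 .
\end{equation}
The errors in \eqref{eq:step} add up to at most $Cm\lambda\le C\epsilon r\le r/64$.

\emph{The energy.} Write $\E_k$ for expectation given the past at step $k$. Since $|X_k^\pm|\le2\lambda|\eta_k|$, the martingales $\sum_{k<j\wedge T}(X_k^\pm-\E_kX_k^\pm)$ have $L^2$ norm at most $C\lambda r\le Ch$. Clearly $\E_kX_k^-=0$.

To bound $\E_kX_k^+$, let $\varphi_\sigma$ be the Gaussian density of variance $\sigma$. Fix $\bar\sigma$ of order $r^2/m$ with $\bar\sigma\ge4\sigma_k$ for all $k<T$, and put $F=(f_0+f_1)*\varphi_{\bar\sigma}$. The Laplacians $\Delta f_i$ are positive measures. Moreover $\varphi_\sigma\le C\varphi_{\sigma'}$ when $\sigma\le\sigma'$ are comparable. Hence
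\begin{align*}
0\le\E_kX_k^+=\frac12\int_{\sigma_k}^{4\sigma_k}(\Delta f'*\varphi_\sigma)(y_k)\,d\sigma
&\le\frac C2\int_{\bar\sigma}^{\bar\sigma+\sigma_k}\big(\Delta(f_0+f_1)*\varphi_\sigma\big)(y_k)\,d\sigma\\
&=C\,\E_k\big[F(y_k+\eta_k)-F(y_k)\big].
\end{align*}
The function $F$ is $2\lambda$-Lipschitz, so by \eqref{eq:step} the sum of these increments almost telescopes:
\[
\E\sum_{k<T}\big[F(y_k+\eta_k)-F(y_k)\big]\le2\lambda\big(r+\E|\eta_{T-1}|\big)+Cm\lambda^2\le Ch .
\]
We used $\E|\eta_{T-1}|^2\le\E\sum_{k<T}|\eta_k|^2\le Cr^2$. By the inequalities of Doob and Markov, with probability at least $1-p$ all partial sums of $X_k^\pm$ up to time $T$ are at most $Ch/p$ in absolute value.

With probability at least $p$, this event and \eqref{eq:BM} occur together. Then $|\eta_k|\le r/8$ for all $k<T$. So \eqref{eq:step} and \eqref{eq:sand} give $|y_k|<r/4$ and $|\log(u_k/u_0)|\le K_1h<1$ for all $k\le T$. Hence $T=m$, and $|y_m|\le r/32$. \qed

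\subsection{Proof of Proposition \ref{p:low}}

Let $\Omega'$ be the set of states on the lower graph with $|y|\le r/32$ and $1\le u^2h/\epsilon\le2$. By \eqref{eq:mulow} and $r^2\ge h$, we have $\mu(\Omega')\ge e^{-C/h}$. Let $\Omega''=\{u^2h/\epsilon\ge\frac1{10}\}$. By Theorem \ref{t:up}, $\mu(\Omega'')\le Ce^{-c/h}$.

Take $\delta\le1/K_1$ and apply Lemma \ref{l:stay} to $\lfloor\delta/h\rfloor$ successive blocks. We obtain
\[
\cP^n(z,\Omega'')\ge p^{\delta/h}\qquad\text{for }z\in\Omega',\ n\le m\lfloor\delta/h\rfloor .
\]
If $\delta$ is small and $A_0$ is large, then $p^{\delta/h}\ge2\mu(\Omega'')$. So $\mix(n)\ge\frac12p^{\delta/h}\mu(\Omega')\ge e^{-C/h}$. \qed

\subsection{Proofs of Theorem \ref{t:low} and Corollary \ref{c:ex}}

We use the following theorem of Nummelin and Tuominen \cite[Theorem 2.1]{NT}. If an aperiodic positive Harris recurrent chain converges geometrically in total variation from almost every state, then $\mix(n)=O(\gamma^n)$ for some $\gamma<1$. The bound \eqref{eq:KY} implies all these hypotheses.

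\begin{proof}[Proof of Theorem \ref{t:low}]
If $\Theta$ is bounded, Theorem \ref{t:up} gives \eqref{eq:KY}. Otherwise choose $h_j\to0$ with $\Theta(h_j)\to\infty$ and $\Theta(h_j)\ge\frac12\sup_{[h_j,1]}\Theta$. Let $n_j=\lfloor c\Theta(h_j)/h_j\rfloor$. Proposition \ref{p:low} gives $\mix(n_j)\ge e^{-C/h_j}$, while
\[
R(n_j)\ge\min\Big(\frac1{h_j},\frac{n_j}{2\Theta(h_j)}\Big)\ge\frac c{h_j}.
\]
Thus $\mix(n_j)\ge e^{-CR(n_j)}$. Since $R(n)=o(n)$, this excludes \eqref{eq:KY}.

Now let $\Theta$ be unbounded and comparable to a monotone function. Given a large $n$, choose $h$ with $1/h+n/\Theta(h)\le2R(n)$. Put $h'=1/(MR(n))$, with $M\ge2$ a large constant. Then $h'\le h$, so $\Theta(h')/h'\ge c\Theta(h)MR(n)\ge cMn$. Proposition \ref{p:low} applies with $h'$ and gives $\mix(n)\ge e^{-CMR(n)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ex}]
(a) If $\Theta$ is unbounded, there are beams with $r^2/h\to\infty$. After narrowing them we may assume that $r\to0$. The gradients of $f_0,f_1$ on $|y|\le r/2$ tend to zero. By Taylor's formula, their Hessians at $0$ are $O(h/r^2)+o(1)$. So, modulo $\Z^d$, a subsequence of the axes converges to a flat common normal. Conversely, a free flat common normal is the axis of beams of radius $r\to0$ and spread $o(r^2)$.

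(b) The beams around a coordinate axis give $\rho(h)\ge ch^{1/k}$. By Clarkson's inequality, the midpoint of two boundary points at distance at least $r$ lies at depth at least $cr^k$ in the thermostat. So every beam has $h\ge cr^k$. Hence $\Theta(h)\asymp h^{2/k-1}$ and $R(n)\asymp n^{k/(2k-2)}$.

(c) Here $\rho\asymp1$, $\Theta(h)\asymp1/h$ and $R(n)\asymp\sqrt n$.
\end{proof}

\section{Non-convex Thermostats}\label{s:non}

As noted in the proof of Lemma \ref{l:path}, any two boundary points are still joined by a regular path. So one of the following holds.
\begin{itemize}
\item[(I)] The sum of $a$ vanishes along every closed regular path on the torus. Then $a(x,x')=\chi(x')-\chi(x)$ for a continuous function $\chi$ on $\partial\Gamma$, and $\log u_n-\chi(x_n)$ is conserved.
\item[(II)] Some closed regular path multiplies $u$ by a factor greater than one, and its reverse multiplies $u$ by a factor less than one.
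\end{itemize}

\subsection{Overheating: proof of Theorem \ref{t:non}(a)}

Let $T_0<T_1$ be the values of $1/(2\beta)$ on the two faces. Choose coordinates in which the common normal is the axis $y=0$, face $0$ is at height $0$, and face $1$ is at height $L$. Take any $g$ with
\begin{equation}\label{eq:window}
T_0/T_1<g<1 .
\end{equation}
Using a fixed cutoff function, deform face $0$ so that near the axis it is the graph of $(1-g)|y|^2/(2L)$. This perturbation tends to zero in $C^\infty$ as $g\to1$. The particle will work as a heat engine, and \eqref{eq:window} has the same form as the operating condition of the three-level maser \cite{SS}.

Put $g_0=g$ and $g_1=1$. On face $i$, the horizontal part of the normal is $(g_i-1)y/L+O(|y|^3)$. Let $\eta\in\R^{d-1}$ be the tangential velocity $w$ carried to the horizontal by the smallest rotation. It is Gaussian with variance $T_i$ in each coordinate, and these vectors are independent at successive steps. Up to cubic terms in $(y,\eta/u)$, a flight from face $i$ to face $i'$ lands at $y'=g_iy+L\eta/u$. To the same accuracy, the horizontal part of its incoming tangential velocity, divided by $u$, is $(g_{i'}y'-y)/L$. There are no quadratic terms, by the symmetry $y\mapsto-y$.

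Put $Y=uy/L$ and $J=1+|Y|+|\eta|$. The speed is constant during a flight, so for large $u$ and $J\le\sqrt u$,
\begin{equation}\label{eq:lin}
Y'=g_iY+\eta+O(J^3/u^2),\qquad u'^2-u^2=|\eta|^2-|(g-1)Y+g_{i'}\eta|^2+O(J^4/u^2).
\end{equation}

Let $\hat Y_k$ solve the first recursion without the error term, with $\hat Y_0=Y_0$. Let $\hat E_k$ be the corresponding main term of $u_{k+1}^2-u_k^2$. Two steps of this linear recursion contract by the factor $g$. Its stationary variances per coordinate on the two faces satisfy $s_1=g^2s_0+T_0$ and $s_0=s_1+T_1$. Thus
\[
s_0=\frac{T_0+T_1}{1-g^2},\qquad s_1=\frac{T_0+g^2T_1}{1-g^2}.
\]
The stationary mean of $\hat E_k+\hat E_{k+1}$, per coordinate, is
\[
(1-g^2)T_1-(1-g)^2(s_0+s_1)=2\,\frac{1-g}{1+g}\,(gT_1-T_0).
\]
By the ergodic theorem, almost surely and uniformly in $|Y_0|\le1$,
\[
\frac1k\sum_{j<k}\hat E_j\to G:=(d-1)\,\frac{1-g}{1+g}\,(gT_1-T_0)>0 .
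\]

Start on face $0$ with $|Y_0|<1$ and $u_0^2=E$. With probability tending to one as $E\to\infty$, we have for all $k$
\[
|\eta_k|\le(E+k)^{1/10},\qquad\sum_{j<k}\hat E_j\ge\frac{Gk}2-\frac E4 .
\]
On this event $|\hat Y_k|\le C(E+k)^{1/10}$. We claim that, for large $E$ and all $k$,
\begin{equation}\label{eq:ind}
u_k^2\ge E/2+Gk/4,\qquad|Y_k-\hat Y_k|\le1 .
\end{equation}
Suppose this holds before time $k$. Then the particle has stayed near the axis, and \eqref{eq:lin} applies at each step $j<k$ with $J\le C(E+j)^{1/10}$. The contraction gives $|Y_j-\hat Y_j|\le C(E+j)^{-7/10}$ for $j\le k$. Hence
\[
\Big|u_k^2-E-\sum_{j<k}\hat E_j\Big|\le C\sum_{j<k}(E+j)^{-3/5}\le C(E+k)^{2/5}.
\]
This proves \eqref{eq:ind} at time $k$. It also shows that $u_k^2/k\to G$.

Since $u_k$ is unbounded with positive probability, alternative (I) is excluded. By (II), from any state some regular path leads to the center of the dent with arbitrarily large $u$. The set of starting states used above is open, so by \eqref{eq:denslow} it is reached with positive probability. This proves the first assertion. If there were an invariant probability measure, Poincar\'e recurrence would give $\liminf u_n<\infty$ almost surely for the stationary chain, a contradiction. \qed

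\subsection{Gliding: proof of Theorem \ref{t:non}(b)}

Suppose that \eqref{eq:KY} holds. In case (I), the laws started from $(x,u)$ and $(x,2u)$ stay mutually singular, which is impossible. So (II) holds.

Near the concave point, $\Gamma$ is the region above the graph of a $C^3$ function $f$ with positive definite Hessian. A flight from this region with small $u/|v|$ has length at most $Cu/|v|$. By \eqref{eq:a} and Taylor's formula,
\[
\frac{u'}u=\frac{f(y)-f(y')-\nabla f(y')\cdot(y-y')}{f(y')-f(y)-\nabla f(y)\cdot(y'-y)}\,\sqrt{\frac{1+|\nabla f(y)|^2}{1+|\nabla f(y')|^2}}=1+O(|y'-y|).
\]
Let $B_n$ be the set of states with $u\le n^{-4}$ and $x$ in a fixed small neighborhood of that point. With probability $1-O(1/n)$ we have $|w_k|\ge n^{-2}$ for all $k<n$. On this event, if the chain starts in $B_n$, induction shows that each of the first $n$ flights has length $O(n^{-2})$ and that $u_n\le2n^{-4}$. Since $\mu(u\le2n^{-4})\to0$, we get $\mix(n)\ge\frac12\mu(B_n)$ for large $n$.

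Now start in a small neighborhood of a point in the support of $\mu$. Go to the contracting closed path given by (II), follow it $O(\log n)$ times, and then go to the concave point. Allow each vertex to vary in a fixed small neighborhood. These paths end in $B_n$, and $n^{-C}\le u\le C$ along them. By \eqref{eq:denslow} and invariance, $\mu(B_n)\ge e^{-C\log^2n}$. So $\mix(n)$ does not decay exponentially, contrary to the theorem of Nummelin and Tuominen. \qed

\end{document}
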